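\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\LL{{\mathbb L}}
\def\That{{\widehat{\mathbb T}}}
\def\Zhat{{\widehat{\Z}}}
\def\Gm{{\mathbb G}_m}
\def\Ga{{\mathbb G}_a}

\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}

\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\fu{{\mathfrak u}}
\def\fz{{\mathfrak z}}

\def\G{{\Gamma}}
\def\ee{{\mathbf e}}
\def\hh{{\mathsf h}}
\def\blambda{{\boldsymbol\lambda}}
\def\Tdual{{\check T}}
\def\edual{{\check{\ee}}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}
\def\PSL{{\mathrm{PSL}}}
\def\MT{{\mathrm{MT}}}
\def\cusp{{\mathrm{cusp}}}
\def\Cl{{\mathscr C\!\ell}}

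\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Log{\operatorname{Log}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Hecke Algebra of Loops]{The Hecke Algebra of Loops and Symmetries of Iterated Shimura Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hain proved that Hecke correspondences act on the class functions of a relative unipotent completion $\cG$ of $\SL_2(\Z)$, and that they generate a non-commutative algebra. We find all relations between these operators. Over $\Q$, the algebra they generate is a tensor product of local algebras, for each of which we give a presentation and a basis. None of them is finitely presented. We also compute the action: there is a presentation of $\cG$ in which the Hecke correspondences at all primes act linearly on the generators, through their classical action on modular forms. It follows that the Hecke and Adams operators commute with an infinite dimensional connected group of ring automorphisms that meets the Mumford--Tate group trivially. This answers two questions of Hain.
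\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we compute the Hecke action on conjugation-invariant iterated integrals of modular forms whose existence is the main theorem of \cite{hain:hecke}. We determine the algebra that acts, and we build the ring on which it acts out of the classical Hecke action on modular forms. This settles both of the numbered questions in \cite{hain:hecke}.

Manin \cite{manin} asked for a Hecke theory of iterated Shimura integrals, and Ichikawa \cite{ichikawa} gave a construction in weight 2. Hain's solution, which works in all weights, passes through free loops. Set $\G=\SL_2(\Z)$. An element of the set $\blambda(\G)$ of its conjugacy classes is the same thing as the isomorphism class $[\Lambda,\alpha]$ of an oriented lattice of rank 2 with an orientation preserving automorphism. For a prime $p$, Hain's operators on $\Z\blambda(\G)$ are
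\begin{equation}
\label{eqn:hecke}
T_p[\Lambda,\alpha]=\sum_{\Lambda'}\frac1d\,[\Lambda',\alpha^d],
\qquad
(\ee_p+1)[\Lambda,\alpha]=\sum_{\Lambda'}\frac1d\,[\Lambda,\alpha^d].
\end{equation}
Here $\Lambda'$ runs over the sublattices of index $p$, and $d=d(\Lambda')$ is the length of the $\alpha$-orbit of $\Lambda'$. Every $T_N$ is a polynomial in these operators. They define an action of
$$
\That=\bigotimes_p\That_p,\qquad \That_p=\Z\langle T_p,\ee_p\rangle/(m_p(\ee_p)),
$$
where $m_2(x)=x(x+1)(x-2)$ and $m_p(x)=x(x^2-1)(x-p)$ for odd $p$. There are also the Adams operators $\psi^m[\Lambda,\alpha]=[\Lambda,\alpha^m]$.

Let $\cG$ be the completion of $\G$ relative to $R=\SL_2\times\SL_2(\Zhat)$, and let $\Cl(\cG)$ be its ring of class functions. This ring has a mixed Hodge structure (MHS), with weight filtration $W_\bullet$. Hain's main theorem \cite[Thm.~6]{hain:hecke} says that each $w\in\That$ has a transpose $\check w$ on $\Cl(\cG)$, which is a morphism of MHS and is Galois equivariant $\ell$-adically. It leaves open which quotient of $\That$ acts, and what module $\Cl(\cG)$ is.

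\subsection{The relations}

For $n\ge0$ and $(b,x)\in\Z^2$, let $M_p(n;b,x)$ be the $\Q$ vector space with basis $v_0,\dots,v_n$. Put $b_i=p$ for $i<n$ and $b_n=b$. With the conventions $v_{-1}=0$ and $v_{n+1}=xv_n$, define
\begin{equation}
\label{eqn:module}
T_pv_i=v_{i+1}+b_iv_{i-1},\qquad
\ee_pv_i=\begin{cases}(p-b_0)v_0& i=0,\\ pv_i& i>0.\end{cases}
\end{equation}
Set
$$
\Sigma_{p,n}=\{(p,0),(p,1),(p,-1)\}\ \cup\ \{(p+1,0)\}\ \cup\ \{(p-1,x):x\in\Z\},
$$
with the following exceptions. The second set is omitted when $p=2$ and $n\in\{1,2\}$. The third is omitted when $p=2$ and $n\le2$, and when $p=3$ and $n=0$.

\begin{bigtheorem}
\label{thm:relations}
Suppose that $S$ is a finite set of primes and that $w\in\bigotimes_{p\in S}\That_p$. The following are equivalent:
\begin{enumerate}[(i)]
\item $w$ vanishes on $\Z\blambda(\G)$;
\item $\check w$ vanishes on $\Cl(\cG)$;
\item $\check w$ vanishes on $W_1\Cl(\cG)$;
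\item $w$ annihilates $\bigotimes_{p\in S}M_p(n_p;b_p,x_p)$ for all choices of $n_p\ge0$ and $(b_p,x_p)\in\Sigma_{p,n_p}$.
\end{enumerate}
The image of $\That\otimes\Q$ in $\End\Q\blambda(\G)$ is $\bigotimes_p\HH_p$, where $\HH_p$ is the algebra presented in Definition~\ref{def:H}. For every $p$, the kernel of the action of $\That_p$ is non-zero, and is not finitely generated as a two-sided ideal.
\end{bigtheorem}

A basis of $\HH_p$ is given in Theorem~\ref{thm:basis}. Hain asked \cite[Question~1.1]{hain:hecke} whether $\That$ acts faithfully on $\Z\blambda(\G)$. It does not. One of the missing relations is
\begin{equation}
\label{eqn:first}
T_p\,\ee_p(\ee_p-1)(\ee_p-p)=0.
\end{equation}
The method also handles the Adams operators, whose interaction with the Hecke operators was left open in \cite{hain:hecke}. Theorem~\ref{thm:criterion} is a necessary and sufficient condition, in terms of subtrees of Bruhat--Tits trees, for a polynomial in the $T_p$, $\ee_p$ and $\psi^m$ to vanish.

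\subsection{The action}

The cuspidal cohomology and the boundary cohomology of the tower of modular curves, with coefficients in representations of $\SL_2$, are represented by two pro-modules $C$ and $E=\prod_{k\ge2}E_k$. Both $R$ and $\GL_2^+(\Q)$ act on them, the latter by the classical Hecke action. Summing over the cusps gives an invariant element $\nu\in E_2$. The cup product, which is the cohomological form of the Petersson product, gives an invariant quadratic element $\vartheta$ of the completed free Lie algebra $\LL(C)^\wedge$. Precise definitions are in Section~\ref{sec:model}. Set
$$
\fn=\LL(C\oplus E)^\wedge/(\nu-\vartheta),
$$
graded with $C$ in degree $-1$ and $E_k$ in degree $-k$. For $g\in\GL_2^+(\Q)$ and a point $(u,r,\kappa)$ of $\exp\fn\rtimes R$ with $g\kappa g^{-1}\in\SL_2(\Zhat)$, write
$$
g\cdot(u,r,\kappa)=(g\cdot u,\ grg^{-1},\ g\kappa g^{-1}).
$$
Let $g_p=\diag(p,1)$, and let $\gamma_0,\dots,\gamma_p$ represent $\G_0(p)\backslash\G$.

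\begin{bigtheorem}
\label{thm:model}
There is an isomorphism $\cG\cong\exp\fn\rtimes R$ of $\Q$-groups over $R$ under which, for every prime $p$, the map induced by conjugation by $g_p$ on the completion of $\G_0(p)$ is $y\mapsto g_p\cdot y$. Consequently, for $F\in\Cl(\cG)$ and $y=(u,r,\kappa)$,
$$
(\Tdual_pF)(y)=\sum_{j=0}^p\frac1{d_j}\,F\big((g_p\gamma_j)\cdot y^{d_j}\big),
$$
where $d_j\ge1$ is the least integer for which $\gamma_j\kappa^{d_j}\gamma_j^{-1}$ is upper triangular mod $p$. The grading of $\fn$ splits the weight filtration of $\Cl(\cG)$.
\end{bigtheorem}

So the ring $\Cl(\cG)$, with its Hecke and Adams operators, is determined in all lengths by the classical Hecke action and the Petersson product. A relation between the monodromy at the cusp and the Petersson product already appears in level one in Brown's work \cite{brown:mmv}. The point of Theorem~\ref{thm:model} is that a single choice of generators linearizes the Hecke correspondences at all primes.

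\subsection{Mumford--Tate groups}

The Mumford--Tate group $\MT_{\Cl(\cG)}$ commutes with the Hecke and Adams operators. Hain asked \cite[Question~1.2]{hain:hecke} whether it is the group of all automorphisms of $\Cl(\cG)$ that do. Inversion $\gamma\mapsto\gamma^{-1}$ commutes with these operators and moves some class functions of $\SL_2(\Z/3)$, which have type $(0,0)$. So the substance of the question concerns identity components, or unipotent radicals. The answer is negative for both.

\begin{bigtheorem}
\label{thm:MT}
The group
$$
\cB=\prod_{k\ge6,\ k\text{ even}}(\Gm\times\Ga)
$$
acts faithfully on $\Cl(\cG)$, over $\Q$, by ring automorphisms that preserve $W_\bullet$ and commute with all $\Tdual_N$, $\edual_p$ and $\psi^m$. The subgroup $\prod\Ga$ acts trivially on $\Gr^W_\bullet\Cl(\cG)$. The intersection $\cB(\C)\cap\MT_{\Cl(\cG)}(\C)$ is trivial.
\end{bigtheorem}

We do not determine the whole centralizer of the Hecke and Adams operators.

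\subsection{Overview}

The paper has two parts. In Part~1 a formal logarithm converts $T_p$ and $\ee_p+1$ into the adjacency and valence operators of the subtree of the Bruhat--Tits tree fixed by $\alpha$. Periods of cusp forms over closed geodesics show that nothing is lost in this passage. The relations are then found by repeatedly removing the leaves of the tree.

In Part~2 we split $\cG$ using the limit MHS at the cusp and a lemma of Deligne. The components of the logarithm of the horocycle then provide Eisenstein generators on which the Hecke correspondences act linearly. The group $\cB$ rescales and conjugates these generators.

\section{Preliminaries}

\subsection{Notation}

Set $K=\SL_2(\Zhat)$ and $G^+=\GL_2^+(\Q)$. The kernel of $K\to\SL_2(\Z/N)$ is $K(N)$. The upper half plane is $\fh$, and $Y(N)=\G(N)\backslash\fh$ for $N\ge3$. The defining representation of $\SL_2$ is $H$, and
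$$
\sigma=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
L=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
L^\vee=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\hh=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
$$
Thus $L$ lowers $\hh$-weights by 2 and $L^\vee$ raises them by 2. A pro-module is an inverse limit of finite dimensional rational representations. Maps between pro-modules are continuous, and ideals in pronilpotent Lie algebras are closed.

All our affine groups are inverse limits of sequences of algebraic $\Q$-groups. Levi subgroups of such a group exist, and any two are conjugate by a rational point of the prounipotent radical. This is Mostow's theorem \cite{mostow} followed by a passage to the limit; cf.\ \cite[\S22]{hain:hecke}.

\subsection{Relative completion}

We use the following facts from \cite[\S\S17--20]{hain:hecke}, always in the Betti realization. The group $\cG$ is an extension of $R$ by a prounipotent group $\cU$, whose Lie algebra $\fu$ is free. It contains $\G$ as a Zariski dense subgroup. Its Lie algebra is denoted $\fg$.

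For a congruence subgroup $\G'$ with closure $K'$ in $K$, the preimage $\cG_{\G'}$ of $K'$ in $\cG$ is the completion of $\G'$ relative to $\SL_2\times K'$. Hence conjugation by $g\in G^+$ induces an isomorphism
$$
c_g:\cG_{\G\cap g^{-1}\G g}\to\cG_{g\G g^{-1}\cap\G}.
$$
These restrict to an action of $G^+$ on $\fg$ and on $\fu$. For a point $y$ of $\cG$ with image $\kappa$ in $K$, and $d_j$ as in Theorem~\ref{thm:model},
\begin{equation}
\label{eqn:dual}
(\Tdual_pF)(y)=\sum_j\frac1{d_j}F\big(c_{g_p}(\tilde\gamma_jy^{d_j}\tilde\gamma_j^{-1})\big),
\qquad
\big((\edual_p+1)F\big)(y)=\sum_j\frac1{d_j}F(y^{d_j}).
\end{equation}
Here $\tilde\gamma_j$ is any element of $\cG(\Q)$ with the same image in $K$ as $\gamma_j$.

For each finite dimensional $\SL_2$-module $V$ there is an isomorphism
\begin{equation}
\label{eqn:H1}
\varinjlim_NH^1(\G(N),V)\cong\Hom_{\SL_2}(H_1(\fu),V).
\end{equation}
It is obtained by extending a cocycle to $\cG_{\G(N)}$ and restricting it to $\cU$.

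\part{The relations between Hecke operators}

This part is elementary, apart from one appeal to the Eichler--Shimura theorem.

\section{Quick review of fixed trees}

Let $\cX_p$ be the Bruhat--Tits tree. Its vertices are the homothety classes of lattices in $\Q_p^2$, and the neighbours of $\Lambda$ are its $p+1$ sublattices of index $p$. For $\alpha\in\SL_2(\Z_p)$, the $\alpha$-stable lattices form a subtree $\cX_p^\alpha$. If $\alpha=\pm1$, this is all of $\cX_p$. Otherwise, say that $\Lambda\in\cX_p^\alpha$ has {\em depth} $i$ if $\Z_p[\alpha]$ has index $p^i$ in the order $\End\Lambda\cap\Q_p[\alpha]$.

If $\tr\alpha\ne\pm2$, let $p^n$ be the index of $\Z_p[\alpha]$ in the maximal order of $\Q_p[\alpha]$. Let $c$ be $0$, $1$ or $2$ according as $\Q_p[\alpha]$ is an unramified field, a ramified field or split. We say that $\alpha$ has {\em type} $(n,c)$. If $\tr\alpha=\pm2$ and $\alpha\neq\pm1$, there is no maximal order, and we put $n=\infty$.

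The following description is well known from the theory of isogeny graphs \cite{kohel}.

\begin{lemma}
\label{lem:tree}
Suppose that $\alpha\ne\pm1$. A vertex of $\cX_p^\alpha$ of depth $i<n$ has one neighbour of depth $i+1$, and a vertex of depth $i=n$ has $c$ neighbours of depth $n$. In both cases its remaining neighbours in $\cX_p$ have depth $i-1$ if $i>0$, and lie outside $\cX_p^\alpha$ if $i=0$.
\end{lemma}

\begin{proof}
Write $\End\Lambda\cap\Q_p[\alpha]=\Z_p[\theta]$. Every neighbour of $\Lambda$ is stable under $p\theta$, so the depths of adjacent vertices differ by at most one. Since $\theta$ is not scalar on $\Lambda/p\Lambda$, the $\theta$-stable neighbours correspond to the roots in $\F_p$ of its characteristic polynomial. If $\Z_p[\theta]$ is maximal, there are $c$ roots. If not, we may take $\theta=p\theta'$ with $\theta'$ integral. There is then one root, and the corresponding neighbour $p\Lambda+\theta\Lambda$ is stable under $\theta'$.
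\end{proof}

In particular, the type determines the tree up to isomorphism. The vertices of depth $n$ form a point, an edge or a line, according as $c$ is $0$, $1$ or $2$.

\begin{lemma}
\label{lem:types}
All types occur in $\SL_2(\Z_p)$, except $(0,2)$ when $p=3$, and $(1,0)$, $(2,0)$, $(0,2)$, $(1,2)$, $(2,2)$ when $p=2$. Given a type that occurs at each of finitely many primes, some $\alpha\in\G$ has all of these types.
\end{lemma}

\begin{proof}
The discriminant $t^2-4$ of $\Z_p[\alpha]$, where $t=\tr\alpha$, is $p^{2n}$ times that of the maximal order. So the type is a locally constant function of $t\in\Z_p-\{\pm2\}$. Every $t$ is a trace, so the second assertion follows from the Chinese remainder theorem.

When $p$ is odd, $t^2-4$ takes every value in $p\Z_p$. This gives all types except possibly $(0,0)$ and $(0,2)$. The first of these occurs because $\F_{p^2}-\F_p$ contains an element of norm 1. The second occurs if and only if $\F_p^\times\ne\{\pm1\}$.

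Let $p=2$. If $t$ is odd, then $t^2-4\equiv5\bmod8$ and the type is $(0,0)$. If $4\mid t$, then $t^2-4\equiv12\bmod16$ and the type is $(0,1)$. As $t$ runs over $2+4\Z_2$, the discriminant runs over $32\Z_2$. This gives exactly the types $(n,1)$ with $n\ge1$, and $(n,0)$ and $(n,2)$ with $n\ge3$.
\end{proof}

\section{From loops to trees}

\subsection{The operators on trees}

Let $\cX$ be the set of homothety classes of lattices in $\Q^2$. It is the restricted product of the vertex sets of the $\cX_p$. For $\alpha\in\G$, its fixed set $\cX^\alpha$ is the restricted product of the $\cX_p^\alpha$.

Let $\cF$ be the free associative $\Q$-algebra on the symbols $T_p$, $\ee_p$ and $\psi^m$ ($m\ge2$). The {\em exponent} of a monomial is the product of the indices $m$ of the Adams operators in it. Let $T_p$ and $\ee_p+1$ act on $\Q\cX^\alpha$ by
\begin{equation}
\label{eqn:flat}
\Lambda\mapsto\sum_{\alpha\Lambda'=\Lambda'}\Lambda'
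\quad\text{and}\quad
\Lambda\mapsto\sum_{\alpha\Lambda'=\Lambda'}\Lambda,
\end{equation}
where $\Lambda'$ has index $p$ in $\Lambda$. These are the adjacency and valence operators of the factor $\cX_p^\alpha$. Let $\psi^m$ act as the inclusion of $\Q\cX^\alpha$ into $\Q\cX^{\alpha^m}$. Each $w\in\cF$ that is homogeneous of exponent $m$ then defines maps
$$
w_\alpha:\Q\cX^\alpha\to\Q\cX^{\alpha^m}.
$$
The algebra $\cF$ also acts on $\Q\blambda(\G)$ by Hain's operators, and on $\Cl(\cG)$ by their transposes.

\begin{theorem}
\label{thm:criterion}
For $w\in\cF$, the following are equivalent:
\begin{enumerate}[(a)]
\item $w'_\alpha=0$ for every homogeneous component $w'$ of $w$ and every $\alpha\in\G$;
\item $w$ vanishes on $\Q\blambda(\G)$;
\item $\check w$ vanishes on $\Cl(\cG)$;
\item $\check w$ vanishes on $W_1\Cl(\cG)$.
\end{enumerate}
\end{theorem}

Since $\G$ is Zariski dense in $\cG$, (b) implies (c), and (c) implies (d) trivially. The other two implications are proved below.

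\begin{example}
The operator $\psi^m$ commutes with $T_p$ if and only if $\alpha$ and $\alpha^m$ have the same fixed lines in $\F_p^2$ for every $\alpha$. This happens exactly when $m$ is prime to the order of $\PSL_2(\F_p)$.
\end{example}

\subsection{The logarithm}

The operators on trees descend along $(\Lambda,\alpha)\mapsto[\Lambda,\alpha]$ to a second action $w\mapsto w^\flat$ of $\cF$ on $\Q\blambda(\G)$. It is obtained from (\ref{eqn:hecke}) by keeping only the terms with $d=1$. It is built from the usual transfer of free loop spaces (see \cite{lind-malkiewich}), whereas Hain's action uses a transfer that also appears in \cite{rss}. The two are related in the same way as the formulas for the character and for the Euler factor of an induced representation.

\begin{proof}[Proof that (a) implies (b)]
Let $t$ be an indeterminate. Lift Hain's action to an action $w\mapsto\tilde w$ on $t\,\Q\blambda(\G)[t]$ by
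$$
\tilde T_p\big([\Lambda,\alpha]t^n\big)=\sum_{\Lambda'}\frac1d[\Lambda',\alpha^d]t^{nd},
\qquad
\tilde\psi^m\big([\Lambda,\alpha]t^n\big)=[\Lambda,\alpha^m]t^n,
$$
and by the analogue of the first formula for $\ee_p+1$. Define a linear map to $t\,\Q\blambda(\G)[[t]]$ by
$$
\Log\big([\Lambda,\alpha]t^n\big)=\sum_{k\ge1}\frac1k[\Lambda,\alpha^k]t^{nk}.
$$
It preserves terms of lowest order, so it is injective. Since $\alpha^l$ fixes $\Lambda'$ if and only if $d(\Lambda')$ divides $l$,
\begin{align*}
\Log\tilde T_p\big([\Lambda,\alpha]t^n\big)
&=\sum_{\Lambda'}\sum_{k\ge1}\frac1{dk}[\Lambda',\alpha^{dk}]t^{ndk}\\
&=\sum_{l\ge1}\frac1l\sum_{\alpha^l\Lambda'=\Lambda'}[\Lambda',\alpha^l]t^{nl}
=T_p^\flat\Log\big([\Lambda,\alpha]t^n\big),
\end{align*}
where $T_p^\flat$ acts on coefficients. The same computation applies to $\ee_p+1$, and the corresponding identity for $\psi^m$ is clear. Hence
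$$
\Log\circ\,\tilde w=w^\flat\circ\Log\qquad\text{for all }w\in\cF.
$$
If (a) holds, then $w^\flat=0$, and so $\tilde w=0$. Now put $t=1$.
\end{proof}

\subsection{Periods of cusp forms}

Regard a cusp form $f$ of weight $2k$ for a congruence subgroup $\G'$ as the invariant differential $f(\tau)d\tau^k$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let
$$
v_\gamma=\big(c\tau^2+(d-a)\tau-b\big)\,\partial/\partial\tau.
$$
Up to sign, this is the vector field of the traceless part of $\gamma$. So $g_*v_\gamma=v_{g\gamma g^{-1}}$ for $g\in G^+$. For $\gamma\in\G'$, the 1-form $fv_\gamma^{k-1}$ is $\gamma$-invariant, and
$$
F_f(\gamma)=\int_{\tau_0}^{\gamma\tau_0}f\,v_\gamma^{k-1}
$$
does not depend on $\tau_0$. A change of variable gives
\begin{equation}
\label{eqn:transport}
F_f(g^{-1}\gamma g)=F_{g_*f}(\gamma)\qquad\text{when }g^{-1}\gamma g\in\G'.
\end{equation}
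If $f$ has level one and $q$ is a polynomial, then $q(\tr)F_f$ is one of the functions $F_{f,\varphi}$ of \cite[\S23.3]{hain:hecke}. It lies in $W_1\Cl(\cG)\otimes\C$ by \cite[\S24]{hain:hecke}.

Katok \cite{katok} showed that a cusp form is determined by its periods over closed geodesics. We need a version for cosets.

\begin{lemma}
\label{lem:katok}
Suppose that $f\ne0$, that $\alpha_0\in\G'$ and that $\G(N)\subseteq\G'$. Then $F_f(\alpha)\neq0$ for some hyperbolic $\alpha\in\alpha_0\G(N)$.
\end{lemma}

\begin{proof}
Let $V$ be the dual of the irreducible $\SL_2(\C)$-module of tensors $P(\tau)(\partial/\partial\tau)^{k-1}$ with $\deg P\le2k-2$. Integration against $f$ from $\tau_0$ to $\gamma\tau_0$ defines a cocycle on $\G'$ with values in $V$, and so a homomorphism $\G'\to V\rtimes\SL_2(\C)$. The Zariski closure of the image of $\G(N)$ surjects onto $\SL_2$, and so meets $V$ in $0$ or in $V$. In the first case it is a Levi subgroup, and the cocycle is a coboundary on $\G(N)$. This contradicts the injectivity of the Eichler--Shimura map \cite[Ch.~8]{shimura}.

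So the image of $\G(N)$ is Zariski dense, and hence so is that of $\alpha_0\G(N)$. The non-zero regular function
$$
(v,\gamma)\mapsto\langle v,v_\gamma^{k-1}\rangle\prod_{j=-2}^2(\tr\gamma-j)
$$
therefore does not vanish on it.
\end{proof}

\begin{proof}[Proof that (d) implies (a)]
Suppose that (a) fails. The components of $w$ that satisfy (a) act as zero, so we discard them. Let $w'$ be the remaining component of least exponent $m$. Choose $\alpha_0$ and $\Lambda$ with $w'_{\alpha_0}(\Lambda)\ne0$. After conjugating by an element of $G^+$, we may assume that $\Lambda=\Z^2$. Write
\begin{equation}
\label{eqn:sum}
w'_{\alpha_0}(\Z^2)=\sum_{i=1}^ra_i\,(g_i\Z^2),
\end{equation}
where $a_i\ne0$, $g_i\in G^+$, and the $g_i\Z^2$ are distinct in $\cX$. Only finitely many lattices enter this computation. Choose $N$ so that $\G(N)$ fixes all of them. Then (\ref{eqn:sum}) also equals $w'_\alpha(\Z^2)$ for every $\alpha\in\alpha_0\G(N)$. Since $w'_\alpha$ commutes with the action of $\alpha$ on $\cX$, the sum (\ref{eqn:sum}) is invariant under the group $\G'$ generated by $\alpha_0\G(N)$.

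Choose $z\in\fh$ that is not quadratic over $\Q$. No non-scalar element of $G^+$ fixes it, so the points $g_i^{-1}z$ are pairwise inequivalent under $\G$. The cusp form
$$
f=\Delta^r\prod_{i=2}^r\big(j-j(g_i^{-1}z)\big)
$$
has level one and weight $2k=12r$. It vanishes at $g_i^{-1}z$ exactly when $i\ne1$. Hence $f'=\sum a_i(g_i)_*f$ does not vanish at $z$. As $g_*f$ depends only on the class of $g\Z^2$, the form $f'$ is a cusp form for $\G'$.

By Lemma~\ref{lem:katok}, there is a hyperbolic $\alpha\in\alpha_0\G(N)$ with $F_{f'}(\alpha)\ne0$. We have $v_{\alpha^m}=sv_\alpha$ with $s\neq0$, so that $F_{f'}(\alpha^m)=ms^{k-1}F_{f'}(\alpha)\ne0$. By (\ref{eqn:hecke}) and the choice of $m$,
$$
w[\Z^2,\alpha]=\sum_ia_i\,[g_i\Z^2,\alpha^m]+\big(\text{multiples of classes $[\Lambda',\alpha^l]$ with $l>m$}\big).
$$
As $|\tr\alpha^l|$ is strictly increasing in $l$, there is a polynomial $q$ that equals 1 at $\tr\alpha^m$ and vanishes at the other traces that occur. For $F=q(\tr)F_f$, formula (\ref{eqn:transport}) gives
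$$
(\check wF)(\alpha)=\sum_ia_iF_f(g_i^{-1}\alpha^mg_i)=F_{f'}(\alpha^m)\neq0.
$$
So (d) fails.
\end{proof}

\section{The local Hecke algebra}

In this section $p$ is fixed, except in the proof of Theorem~\ref{thm:relations}, and $T=T_p$.

\subsection{The presentation}

Let
$$
\chi(y)=1-\Big(1-\frac y{p-1}\Big)\Big(1-\frac yp\Big)\Big(1-\frac y{p+1}\Big).
$$
It vanishes at $0$ and equals 1 at $p-1$, $p$ and $p+1$. Define elements of the free algebra $\Q\langle T,\ee_p\rangle$ recursively by $Q_0=1$, $B_0=p-\ee_p$ and
$$
P_n=\chi(B_n),\qquad Q_{n+1}=Q_n-P_n,\qquad B_{n+1}=Q_{n+1}TP_nTQ_{n+1}.
$$
Put
$$
X_n=P_nTP_n,\qquad D_n=P_{n+1}TP_n,\qquad U_n=P_nTP_{n+1}.
$$

\begin{definition}
\label{def:H}
The algebra $\HH_p$ is the quotient of $\Q\langle T,\ee_p\rangle$ by the following relations, for all $n\ge0$:
\begin{enumerate}
\item[(R1)] $B_nP_n=B_n$;
\item[(R2)] $Q_{n+2}TP_n=P_nTQ_{n+2}=0$;
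\item[(R3)] $D_n(B_n-p)=D_nX_n=0$ and $(B_n-p)U_n=X_nU_n=0$;
\item[(R4)] $B_nX_n=X_nB_n$, and $r(B_n,X_n)P_n=0$ for each $r\in\Q[b,x]$ that vanishes on $\Sigma_{p,n}$.
\end{enumerate}
\end{definition}

Denote by $\cO_n$ the ring of functions on $\Sigma_{p,n}$ given by elements of $\Q[b,x]$. Outside the exceptional cases it is isomorphic to $\Q^4\times\Q[x]$.

\begin{lemma}
\label{lem:hold}
For every $\alpha\in\SL_2(\Z_p)$, the operators (\ref{eqn:flat}) make $\Q\cX_p^\alpha$ into an $\HH_p$-module.
\end{lemma}

\begin{proof}
If $\alpha=\pm1$, then all $B_n$ and $P_n$ vanish, and the relations hold. Otherwise, put $b_i=p$ for $i<n$, and $b_n=p+1-c$ if $n$ is finite. We claim that $P_i$ is the projection onto the span of the vertices of depth $i$, and that $B_i=b_iP_i$; both vanish for $i>n$.

The operator $B_0$ counts the neighbours that lie outside $\cX_p^\alpha$, so the case $i=0$ is Lemma~\ref{lem:tree}. Assume the claim up to $i$. Then $B_{i+1}$ counts paths of length 2 whose middle vertex has depth $i$ and whose ends have greater depth. By Lemma~\ref{lem:tree}, the two ends of such a path coincide, and there are $b_{i+1}$ such paths at each vertex of depth $i+1$. This proves the claim, and with it (R1) and (R2).

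If $i<n$, then $B_i=pP_i$ and $X_i=0$. If $i\ge n$, then $D_i=U_i=0$. This gives (R3), and also (R4) for $i\ne n$, as $(p,0)\in\Sigma_{p,i}$. Finally, $X_n$ is the adjacency operator of a point, an edge or a line. On the image of $P_n$ we have, respectively,
$$
B_n=p+1,\ X_n=0;\qquad B_n=p,\ X_n^2=1;\qquad B_n=p-1.
$$
By Lemma~\ref{lem:types}, the corresponding points belong to $\Sigma_{p,n}$. This gives (R4) for $i=n$.
\end{proof}

The same induction applies to $M_p(n;b,x)$ whenever $b\in\{p-1,p,p+1\}$. There $P_i$ is the projection onto $\Q v_i$ for $i\le n$, and is zero for $i>n$. Moreover
\begin{equation}
\label{eqn:onM}
B_i=b_iP_i,\qquad X_nv_n=xv_n,\qquad D_iv_i=v_{i+1},\quad U_iv_{i+1}=b_{i+1}v_i\quad(i<n).
\end{equation}

\begin{lemma}
\label{lem:subquotient}
If $(b,x)\in\Sigma_{p,n}$, then $M_p(n;b,x)$ is a subquotient of $\Q\cX_p^\alpha$ for some $\alpha\in\SL_2(\Z_p)$ with $\tr\alpha\neq\pm2$. In particular, it is an $\HH_p$-module.
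\end{lemma}

\begin{proof}
Suppose that $V$ is a subspace of $P_n\Q\cX_p^\alpha$ that is stable under $X_n$ and killed by $D_n$, and on which $B_n=b$. For $v\in V$, put $v_n=v$ and $v_{i-1}=b_i^{-1}U_{i-1}v_i$. Since $D_{i-1}U_{i-1}=B_i$, we have $D_{i-1}v_{i-1}=v_i$. So $V$ generates a submodule isomorphic to $V^{n+1}$, on which the action is given by (\ref{eqn:module}) with $X_n$ in place of $x$. It therefore suffices to find such a $V$ with a one dimensional quotient on which $X_n=x$.

For $(p+1,0)$, take type $(n,0)$ and the span of the vertex of depth $n$. For $(p,\pm1)$, take type $(n,1)$ and the span of the sum or of the difference of the two vertices of depth $n$. For $(p,0)$, take type $(n+1,1)$ and the span of the difference of two vertices of depth $n$ with a common neighbour of depth $n+1$. For $(p-1,x)$, take type $(n,2)$ and the free $\Q[X_n]$-module generated by a vertex of the line. The types needed all occur, by Lemma~\ref{lem:types}.
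\end{proof}

\subsection{A basis}

\begin{theorem}
\label{thm:basis}
The powers $T^l$ $(l\ge0)$, together with the elements
\begin{equation}
\label{eqn:basis}
U_iU_{i+1}\cdots U_{n-1}\ r(B_n,X_n)P_n\ D_{n-1}\cdots D_{j+1}D_j,
\end{equation}
where $n\ge0$, $0\le i,j\le n$ and $r$ runs over a basis of $\cO_n$, form a basis of $\HH_p$. The direct sum of the $M_p(n;b,x)$ with $n\ge0$ and $(b,x)\in\Sigma_{p,n}$ is a faithful $\HH_p$-module.
\end{theorem}

\begin{proof}
We first show that these elements span. Since $y$ divides $\chi(y)$, relation (R1) implies that $P_n$ is idempotent and that $B_n=P_nB_nP_n$. By induction, $Q_{n+1}$ is an idempotent orthogonal to $P_0,\dots,P_n$, and $P_{n+1}\in Q_{n+1}\HH_pQ_{n+1}$. So the $P_n$ are mutually orthogonal. Relation (R2) gives $P_mTP_n=0$ when $|m-n|\ge2$. With $U_{-1}=D_{-1}=0$, it also gives
$$
TP_n=U_{n-1}+X_n+D_n,\qquad P_nT=D_{n-1}+X_n+U_n,\qquad B_{n+1}=D_nU_n.
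$$
So the span $J$ of the non-empty words in the $P_n$, $B_n$, $X_n$, $D_n$ and $U_n$ is stable under left and right multiplication by $T$ and by $\ee_p=p-B_0$. Hence $\HH_p=\Q[T]+J$.

A word vanishes unless the idempotents between adjacent letters match. If they do, the identities
$$
D_nU_n=B_{n+1},\quad D_nB_n=pD_n,\quad B_nU_n=pU_n,\quad D_nX_n=X_nU_n=0
$$
shorten the word until all the $U$'s stand on the left and all the $D$'s on the right. By (R4), it is then a linear combination of the elements (\ref{eqn:basis}).

Both assertions will follow if we show that a linear combination
$$
q(T)+\sum_{n\le N}\sum_{i,j}U_i\cdots U_{n-1}\,r^n_{ij}(B_n,X_n)P_n\,D_{n-1}\cdots D_j,\qquad r^n_{ij}\in\cO_n,
$$
that annihilates all of the modules is trivial. Apply it to $v_{N+1}\in M_p(n';p,0)$ with $n'$ large. Only $q(T)$ contributes. If $q$ had degree $l$, its leading coefficient would be the coefficient of $v_{N+1+l}$. So $q=0$.

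Suppose that some $r_{ij}^n$ is non-zero, and take $n$ minimal. On $M_p(n;b,x)$ the terms with larger $n$ vanish. By (\ref{eqn:onM}), the coefficient of $v_i$ in the image of $v_j$ is $b_{i+1}\cdots b_n\,r^n_{ij}(b,x)$. So $r^n_{ij}$ vanishes on $\Sigma_{p,n}$, a contradiction.
\end{proof}

\begin{remark}
The operator $\ee_p$ is diagonal on each $M_p(n;b,x)$, so its minimal polynomial in $\HH_p$ can be read off from (\ref{eqn:module}). It is $m_p(x)$ when $p\ne3$. When $p=3$ it is the proper divisor $x(x+1)(x-3)$ of $m_3(x)$, because no element of $\SL_2(\F_3)$ fixes exactly two lines. This is a small correction to \cite[\S10.3]{hain:hecke}. In all cases $\HH_p$ is a quotient of $\That_p\otimes\Q$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:relations}}

Let $w\in\bigotimes_{p\in S}\That_p\otimes\Q$, and let $\bar w$ be its image in $\bigotimes_{p\in S}\HH_p$. Over a field, a tensor product of faithful modules is a faithful module over the tensor product of the algebras. So, by Theorem~\ref{thm:basis}, condition (iv) is equivalent to $\bar w=0$. By Theorem~\ref{thm:criterion}, each of (i), (ii) and (iii) is equivalent to the vanishing of $w_\alpha$ for all $\alpha\in\G$.

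The module $\Q\cX^\alpha$ is a non-empty direct sum of copies of $\bigotimes_{p\in S}\Q\cX_p^\alpha$. If $\bar w=0$, then all $w_\alpha$ vanish, by Lemma~\ref{lem:hold}. Conversely, Lemmas~\ref{lem:types} and \ref{lem:subquotient} show that each module in (iv) is a subquotient of some $\Q\cX^\alpha$. So the vanishing of all $w_\alpha$ implies (iv). This proves the equivalences and identifies the image of $\That\otimes\Q$.

The element $\ee_p(\ee_p-1)(\ee_p-p)$ annihilates all of the modules in Theorem~\ref{thm:basis} except $M_p(0;p+1,0)$, on which $T=0$. This proves (\ref{eqn:first}). The left side of (\ref{eqn:first}) is non-zero in $\That_p$, as one sees by sending $T$ to $1$ and $\ee_p$ to $-1$.

It remains to show that the kernel $I$ of $\That_p\to\HH_p$ is not finitely generated. Let $w\in I$ be represented by a polynomial $w(T,\ee_p)$ of degree at most $l$ in $T$. The substitution $\ee_p=p$ kills all $B_n$ and $P_n$, and so defines a homomorphism $\HH_p\to\Q[T]$. Hence $w(T,p)=0$.

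We claim that $w$ annihilates the $\That_p$-module $M_p(n;p,2)$ when $n>2l$. If $i\le l$, the computation of $wv_i$ never reaches $v_n$. It therefore gives the same result as in $M_p(n;p,0)$, which is zero. If $i>l$, it never reaches $v_0$, so $wv_i=w(T,p)v_i=0$. Thus every finite subset of $I$ annihilates $M_p(n;p,2)$ for large $n$. But $I$ contains a non-zero multiple of $(B_n-p+1)(X_n^3-X_n)$, and this element takes $v_n$ to $6v_n$. \qed

\part{The Hecke action on class functions}

In this part we prove Theorems~\ref{thm:model} and \ref{thm:MT}. The Hodge theory that we need is listed in Section~\ref{sec:hodge}.

\section{The graded model}
\label{sec:model}

\subsection{The generators}

Let $\partial Y(N)$ be the union of the boundary circles of the Borel--Serre compactification of $Y(N)$. Cuspidal cohomology is the kernel of restriction to $\partial Y(N)$. Define pro-modules $C$ and $E$ over $\SL_2$ by
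\begin{align*}
\Hom_{\SL_2}(C,V)&=\varinjlim_NH^1_\cusp(Y(N),V),\\
\Hom_{\SL_2}(E,V)&=\varinjlim_NH^1(\partial Y(N),V).
\end{align*}
Let $E_k$ be the $S^{k-2}H$-isotypic factor of $E$. Here, and in (\ref{eqn:H1}), the map that corresponds to a class $z$ will be denoted $\phi_z$.

The group $K$ acts on $C$ and $E$ through deck transformations, which makes them pro-modules over $R$. To define the action of $g\in G^+$, extend $V$ to a representation of $\GL_2$. Pullback along $g:\fh\to\fh$ is then given on cocycles by $(g^*z)(\gamma)=g^{-1}z(g\gamma g^{-1})$, and we set
$$
\phi_z(g\cdot x)=g\,\phi_{g^*z}(x).
$$
This does not depend on the extension. Scalars act trivially, $\gamma\in\G$ acts as $(\gamma,\gamma)\in R$, and $g\cdot(rx)=(grg^{-1})(g\cdot x)$ for $r\in\SL_2$. The same formula describes the action of $c_g$ on $H_1(\fu)$.

Let $V=S^{k-2}H$. The cohomology $H^1$ of the boundary circle at $\infty$ is $V/LV\cong\ker L^\vee$. Define $\epsilon_k\in E_k$ by requiring that
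$$
\phi_z(\epsilon_k)\in\ker L^\vee\quad\text{and}\quad\phi_z(\epsilon_k)\equiv z(\sigma^N)/N\bmod LV
$$
for all classes $z$ of level $N$. This is compatible with change of level. Since $g_p\sigma g_p^{-1}=\sigma^p$, and $g_p$ preserves both $LV$ and $\ker L^\vee$, we have
\begin{equation}
\label{eqn:eps}
g_p\cdot\epsilon_k=p\,\epsilon_k.
\end{equation}

\begin{lemma}
\label{lem:induced}
The translates of $\epsilon_k$ under $R$ span a dense subspace of $E_k$. Let $v$ be a vector in a pro-module over $R$ that has $\hh$-weight $k-2$, is killed by $L^\vee$, and is fixed by $(1,\sigma)$ and $(-1,-1)$. Then there is a unique $R$-map from $E_k$ that takes $\epsilon_k$ to $v$.
\end{lemma}

\begin{proof}
The group $\SL_2(\Z/N)$ permutes the cusps of $Y(N)$ transitively, and the stabilizer of $\infty$ is $\langle-1,\sigma\rangle$. So
$$
E_k=\varprojlim_N\ \Q[\SL_2(\Z/N)]\otimes_{\langle-1,\sigma\rangle}S^{k-2}H,
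$$
where $\sigma$ acts trivially on the second factor and $-1$ acts by $(-1)^k$. Under this identification, $\epsilon_k$ is 1 tensored with a highest weight vector.
\end{proof}

\subsection{The relation}

Let $\delta_N=\frac12|\SL_2(\Z/N)|$. It is proportional to the hyperbolic area of $Y(N)$, and $Y(N)$ has $\delta_N/N$ cusps. Let $\nu\in E_2$ be the average of $\epsilon_2$ over $K$. Thus
$$
\phi_z(\nu)=\frac1{\delta_N}\sum_{\text{cusps }\gamma\infty}z(\gamma\sigma^N\gamma^{-1}),\qquad z\in H^1(\partial Y(N),\Q).
$$
Let $\vartheta$ be the $\SL_2$-invariant element of $C\mathbin{\widehat\otimes}C$ that satisfies
\begin{equation}
\label{eqn:theta}
\beta\big((\phi_a\otimes\phi_b)(\vartheta)\big)=\frac1{\delta_N}\int_{Y(N)}\beta(a\wedge b)
\end{equation}
for all $a\in H^1_\cusp(Y(N),V)$, $b\in H^1_\cusp(Y(N),V')$ and invariant pairings $\beta:V\otimes V'\to\Q$. The integral is computed with compactly supported representatives. The tensor $\vartheta$ is antisymmetric, so it lies in $\LL(C)^\wedge$. Since $G^+$ preserves orientation and area, both $\nu$ and $\vartheta$ are invariant under $G^+$, as well as under $R$. So these groups act on $\fn=\LL(C\oplus E)^\wedge/(\nu-\vartheta)$.

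The cokernel of $H^1(Y(N),V)\to H^1(\partial Y(N),V)$ is $H^2_c(Y(N),V)$, which is the space of coinvariants of $V$. Together with (\ref{eqn:H1}), this gives an exact sequence
\begin{equation}
\label{eqn:exact}
0\to\Q\nu\to E\to H_1(\fu)\to C\to0,
\end{equation}
which is equivariant for $R$ and $G^+$.

\section{Splitting the relative completion}

Write the Jordan decomposition of $\sigma$ in $\cG(\Q)$ as $\sigma_se^\xi$. The image of $\sigma_s$ in $R$ is $(1,\sigma)$, and $\xi\in\fg$ lifts $L$. Since $c_{g_p}(\sigma)=\sigma^p$, we have
\begin{equation}
\label{eqn:xi}
c_{g_p}(\xi)=p\,\xi.
\end{equation}

\subsection{Quick review of the limit MHS}
\label{sec:hodge}

The following facts are due to Hain \cite{hain:malcev,hain:modular}; see also \cite[\S17.4, \S19]{hain:hecke}. The weights in (H3) come from \cite{zucker}.

\begin{enumerate}
\item[(H1)] Each $\tau\in\fh$ determines a graded polarizable MHS $(W_\bullet,F_\tau^\bullet)$ on the Hopf algebra $\cO(\cG_{\G'})$, compatible with the projection to $R$. It is natural for finite coverings and isomorphisms of pointed modular curves that respect the variation $H$. In particular, $c_g$ takes $(W_\bullet,F_\tau^\bullet)$ to $(W_\bullet,F_{g\tau}^\bullet)$.

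\item[(H2)] These form an admissible variation. Its limit at $\partial/\partial q$ is the MHS $(M_\bullet,F^\bullet_\infty)$, where $M_\bullet$ is the weight filtration of $\ad\xi$ relative to $W_\bullet$, and
$$
F^\bullet_\infty=\lim_{\operatorname{Im}\tau\to\infty}e^{-\tau\ad\xi}F^\bullet_\tau.
$$
The map $\ad\xi$ is a morphism of type $(-1,-1)$. On $\Cl(\cG)$ the variation is constant, and all of these structures agree.

\item[(H3)] If $S^mH$ is given weight $m$, then (\ref{eqn:H1}) is an isomorphism of MHS. The cuspidal subspace of $H^1(\G(N),S^mH)$ is pure of weight $m+1$, and the quotient by it is pure of weight $2m+2$.
\end{enumerate}

The Lie algebra $\fg$ has trivial center, because $\fu$ is free and not abelian. So (H2) implies that $\xi$ spans a copy of $\Q(1)$ in the limit MHS on $\fg$.

\begin{lemma}
\label{lem:mu}
There is an action $t\mapsto\mu_t$ of $\Gm$ on $\cG$, defined over $\Q$, that splits $M_\bullet$ and has the following properties:
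\begin{enumerate}[(a)]
\item $\mu_t$ induces conjugation by $(\diag(t^{-1},t),1)$ on $R$;
\item $\mu_t(\xi)=t^{-2}\xi$;
\item $\mu_t$ commutes with each $c_{g_p}$ and with conjugation by $\sigma_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Levi's theorem, the weight cocharacter of $\Gr^M_\bullet\cO(\cG)$ lifts to a rational cocharacter $\mu$ of the Mumford--Tate group of the limit MHS on $\cO(\cG)$. It acts by Hopf algebra automorphisms and commutes with all morphisms of MHS. The limit MHS on $\mathfrak{sl}_2$ is the sum of the lines spanned by $L$, $\hh$ and $L^\vee$, of weights $-2$, $0$ and $2$, and $\cO(K)$ has type $(0,0)$. This gives (a). Property (b) holds because $\xi$ spans $\Q(1)$.

For (c), we check that both maps are morphisms of limit MHS. Each preserves $W_\bullet$ and the line $\Q\xi$, and hence $M_\bullet$. By (H1) and (\ref{eqn:xi}),
$$
c_{g_p}F_\infty^\bullet=\lim e^{-p\tau\ad\xi}F^\bullet_{p\tau}=F_\infty^\bullet,
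\qquad
c_\sigma F^\bullet_\infty=\lim e^{-\tau\ad\xi}F^\bullet_{\tau+1}=e^{\ad\xi}F^\bullet_\infty.
$$
The second identity says that $\sigma_s$ preserves $F_\infty^\bullet$.
\end{proof}

\subsection{A distinguished Levi subgroup}

Fix such an action $\mu$. The $\mu$-stable Levi subgroups of $\cG$ correspond to the Levi subgroups of $\cG\rtimes_\mu\Gm$ that contain $\Gm$. So they exist, and any two are conjugate by an element of $\cU(\Q)$ that is fixed by $\mu$. The same holds for each $\cG_{\G'}$.

Given a $\mu$-stable Levi subgroup, identify it with $R$. Let $\varpi_t$ be the composite of $\mu_t$ and conjugation by $(\diag(t,t^{-1}),1)$. It fixes $R$ pointwise. By (H3), the weights of $\varpi$ on the $S^mH$-isotypic part of $H_1(\fu)$ are
$$
m-(m+1)=-1\quad\text{and}\quad m-(2m+2)=-m-2,
$$
and the part of weight $-1$ maps isomorphically onto the corresponding part of $C$. So $\varpi$ defines an $R$-invariant grading
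\begin{equation}
\label{eqn:grading}
\fu=\prod_{k\ge1}\fu_{-k},\qquad\fu_{-1}\cong C.
\end{equation}
A vector in $\fu_{-k}$ of $\mu$-weight $l$ has $\hh$-weight $l+k$. Inner automorphisms act trivially on class functions, so $\varpi$ and $\mu$ agree on $\Cl(\cG)$. The grading therefore splits the weight filtration of $\Cl(\cG)$.

The next lemma is Deligne's splitting lemma (see \cite{schwarz,brosnan-pearlstein}), transposed to our setting. A splitting of this kind is applied to fundamental groups in \cite{betts-litt}.

\begin{lemma}
\label{lem:deligne}
Each $\cG_{\G'}$ has exactly one $\mu$-stable Levi subgroup for which $[L^\vee,\xi-L]=0$, where $L$ and $L^\vee$ are taken in the Lie algebra of that subgroup.
\end{lemma}

\begin{proof}
Fix one $\mu$-stable Levi subgroup $R_0$, and use it to define $L$, $L^\vee$ and the grading. The others are the $e^{-x}R_0e^x$, where $x=\sum_kx_k$ and $x_k\in\fu_{-k}$ has $\hh$-weight $k$. The condition on $x$ is $[L^\vee,e^{\ad x}\xi-L]=0$.

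The component of $e^{\ad x}\xi$ in $\fu_{-k}$ has $\hh$-weight $k-2$. It is the sum of $-[L,x_k]$ and a term that depends only on $x_1,\dots,x_{k-1}$. In any $\SL_2$-module, and for $k\ge1$, the operator $L$ maps the space of weight $k$ isomorphically onto a complement of $\ker L^\vee$ in the space of weight $k-2$. So the condition can be solved for $x_1,x_2,\dots$ in turn, and the solution is unique.
\end{proof}

From now on we identify $R$ with this Levi subgroup of $\cG$, and use the associated grading (\ref{eqn:grading}). No highest weight vector has weight $-1$, so
\begin{equation}
\label{eqn:xi_k}
\xi=L+\sum_{k\ge2}\xi_k,
\end{equation}
where $\xi_k\in\fu_{-k}$ has $\hh$-weight $k-2$ and is killed by $L^\vee$.

\begin{corollary}
\label{cor:levi}
The map $c_{g_p}$ takes $R\cap\cG_{\G_0(p)}$ into $R$, preserves the grading of $\fu$, and takes $\xi_k$ to $p\xi_k$. Each $\xi_k$ is fixed by the elements $(1,\sigma)$ and $(-1,-1)$ of $R$.
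\end{corollary}

\begin{proof}
The distinguished Levi subgroup of $\cG_{\G'}$ is $R\cap\cG_{\G'}$. The map $c_{g_p}$ commutes with $\mu$ and multiplies $\xi$ by $p$. On $\mathfrak{sl}_2$ it multiplies $L$ by $p$ and $L^\vee$ by $p^{-1}$. By the uniqueness in Lemma~\ref{lem:deligne}, it respects the distinguished Levi subgroups. It fixes the diagonal torus of $\SL_2\subset R$, and so commutes with $\varpi$. The first assertion now follows from (\ref{eqn:xi}).

Let $s\in\cG(\Q)$ be $\sigma_s$, or the central element $-1\in\G$. Conjugation by $s$ commutes with $\mu$, fixes $\xi$ and is trivial on the quotient $\mathfrak{sl}_2$. By uniqueness, $s$ normalizes $R$. So $s=ur$, where $u\in\cU$ centralizes $R$, and $r$ is $(1,\sigma)$ or $(-1,-1)$. Both $s$ and $r$ are semisimple, so $u=1$. Thus $r$ fixes $\xi$, and hence each $\xi_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:model}}

The group $G^+$ is generated by $\G$, the scalars and the $g_p$. So each $c_g$ preserves the filtration of $\fu$ by the ideals $\prod_{j\ge k}\fu_{-j}$. Denote by $x\mapsto g\cdot x$ the induced action on the completed associated graded, which we identify with $\fu$. For this action $\gamma\in\G$ acts as $(\gamma,\gamma)\in R$, and, by Corollary~\ref{cor:levi},
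\begin{equation}
\label{eqn:graded}
g_p\cdot x=c_{g_p}(x).
\end{equation}
The isomorphism $\fu_{-1}\cong C$ is equivariant for $R$ and $G^+$.

\subsection{Eisenstein generators}

By Lemma~\ref{lem:induced} and Corollary~\ref{cor:levi}, there is a unique $R$-map $\iota:E\to\fu$ with $\iota(\epsilon_k)=\xi_k$ for all $k$. It takes $E_k$ into $\fu_{-k}$.

\begin{lemma}
\label{lem:iota}
The map $\iota$ is $G^+$-equivariant, and it lifts the map $E\to H_1(\fu)$ in (\ref{eqn:exact}).
\end{lemma}

\begin{proof}
Let $V_k$ be the $\SL_2$-submodule of $E_k$ generated by $\epsilon_k$. The group $B^+$ of upper triangular matrices in $G^+$ is generated by the scalars, $\sigma$ and the $g_p$. By (\ref{eqn:eps}) and Corollary~\ref{cor:levi}, these preserve $V_k$ and commute with $\iota|_{V_k}$. Let $g\in G^+$, $\gamma\in\G$ and $x\in V_k$. Since $G^+=\G B^+$, we can write $g\gamma=\gamma'b$ with $\gamma'\in\G$ and $b\in B^+$. As $\iota$ is $\G$-equivariant,
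$$
\iota(g\cdot\gamma x)=\gamma'\cdot\iota(b\cdot x)=\gamma'b\cdot\iota(x)=g\cdot\iota(\gamma x).
$$
The vectors $\gamma x$ span a dense subspace of $E_k$, so the first assertion follows.

Let $z\in H^1(\G(N),V)$ with $V=S^{k-2}H$. Then $z$ is represented by the $V$-component of the homomorphism
$$
\G(N)\to\cU\rtimes(\SL_2\times K(N))\to V\rtimes\SL_2
$$
induced by $\phi_z$. We have $\phi_z(\xi_l)=0$ for $l\ne k$, so this homomorphism takes $\sigma^N$ to $\exp N(L+\phi_z(\xi_k))$. Hence $z(\sigma^N)\equiv N\phi_z(\xi_k)\bmod LV$. By the definition of $\epsilon_k$, this says that $\xi_k$ and $\epsilon_k$ have the same image in $H_1(\fu)$.
\end{proof}

Choose a graded $R$-stable complement $E'$ of $\Q\nu$ in $E$. By (\ref{eqn:exact}) and Lemma~\ref{lem:iota}, the map $C\oplus E'\to H_1(\fu)$ is an isomorphism. Since $\fu$ is free, we obtain a graded $R$-equivariant isomorphism
\begin{equation}
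\label{eqn:free}
\LL(C\oplus E')^\wedge\cong\fu.
\end{equation}

\subsection{The relation in degree $-2$}

\begin{lemma}
\label{lem:relation}
We have $\iota(\nu)=\vartheta$ in $\fu$.
\end{lemma}

\begin{proof}
The element $\iota(\nu)$ has degree $-2$, is $\SL_2$-invariant and vanishes in $H_1(\fu)$. So it is an invariant antisymmetric tensor in $C\mathbin{\widehat\otimes}C$. We show that it satisfies (\ref{eqn:theta}).

Given $a$, $b$ and $\beta$, let $\fz=V\oplus V'\oplus\Q$ be the Lie algebra in which $\Q$ is central, $V$ and $V'$ are abelian, and $[v,v']=\beta(v,v')$. By (\ref{eqn:free}), there is a homomorphism $\Phi:\fu\to\fz$ that equals $(\phi_a,\phi_b)$ on $C$ and vanishes on $E'$. It is equivariant for $\SL_2\times K(N)$, takes $\fu_{-2}$ into $\Q$, and kills $\fu_{-k}$ for $k>2$. Moreover
$$
\Phi(\iota\nu)=\beta\big((\phi_a\otimes\phi_b)(\iota\nu)\big).
$$
It induces a homomorphism $\G(N)\to\exp\fz\rtimes\SL_2$. For $\gamma\in\G$, put $z_\gamma=\Phi(\gamma\cdot\xi_2)\in\Q$. By (\ref{eqn:xi_k}), the image of $\gamma\sigma^N\gamma^{-1}$ is the conjugate of $(\exp Nz_\gamma,\gamma\sigma^N\gamma^{-1})$ by some $u_\gamma\in\exp\fz$.

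The group $\G(N)$ acts on the contractible manifold $\exp\fz_\R=(\exp\fz_\R\rtimes\SL_2(\R))/\SL_2(\R)$, and it acts freely on $\fh$. Choose one $\gamma$ for each cusp $\gamma\infty$ of $Y(N)$. There is then a smooth equivariant map $s:\fh\to\exp\fz_\R$ with
$$
s(\gamma\tau)=u_\gamma\exp(z_\gamma\operatorname{Re}\tau)\qquad\text{when }\operatorname{Im}\tau\gg0.
$$
Write $s^{-1}ds=\omega+\omega'+\eta$ according to the decomposition of $\fz$. The forms $\omega$ and $\omega'$ descend to compactly supported representatives of $a$ and $b$. The form $\eta$ descends to $Y(N)$, and equals $z_\gamma\,d\operatorname{Re}\tau$ near the cusp $\gamma\infty$. The Maurer--Cartan equation gives $d\eta+\beta(\omega\wedge\omega')=0$. The boundary orientation of a horocycle is that of decreasing $\operatorname{Re}\tau$, so Stokes' theorem gives
$$
\int_{Y(N)}\beta(\omega\wedge\omega')=N\sum_{\text{cusps}}z_\gamma=\delta_N\,\Phi(\iota\nu).
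$$
The last equality holds because $\nu$ is the average of $\epsilon_2$ and there are $\delta_N/N$ cusps.
\end{proof}

We can now complete the proof. By Lemmas~\ref{lem:iota} and \ref{lem:relation}, the inclusion of $C=\fu_{-1}$ and the map $\iota$ induce a graded homomorphism $\fn\to\fu$ that is equivariant for $R$ and $G^+$. The relation $\nu=\vartheta$ eliminates the generator $\nu$, so $\fn$ is free on $C\oplus E'$. By (\ref{eqn:free}), the homomorphism is an isomorphism. Thus $\cG=\cU\rtimes R\cong\exp\fn\rtimes R$.

Corollary~\ref{cor:levi} and (\ref{eqn:graded}) show that $c_{g_p}$ becomes $y\mapsto g_p\cdot y$. The formula for $\Tdual_p$ is (\ref{eqn:dual}) with $\tilde\gamma_j=(\gamma_j,\gamma_j)\in R$. The assertion about weights was noted after (\ref{eqn:grading}). \qed

\section{Automorphisms that commute with the Hecke action}

We now prove Theorem~\ref{thm:MT}. Identify $\cG$ with $\exp\fn\rtimes R$ as above, so that $\xi=L+\sum_{k\ge2}\epsilon_k$.

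\subsection{The action of $\cB$}

Let $\Theta=(t_k,s_k)_k$ be a point of $\cB$. Define an automorphism of $\LL(C\oplus E)^\wedge$ by
$$
\Theta(x)=t_k\exp(s_k\ad\vartheta)(x)\qquad\text{for $x\in E_k$, $k\ge6$ even},
$$
and by the identity on $C$ and on the other $E_k$. It fixes $\nu$ and $\vartheta$, so this defines an action of $\cB$ on $\fn$. Since $\vartheta$ is invariant, this action commutes with $R$ and with $G^+$. Extend it to $\cG$ by the identity on $R$, and let $\cB$ act on $\Cl(\cG)$ by $F\mapsto F\circ\Theta$.

Every group automorphism commutes with the Adams operators. By (\ref{eqn:dual}) and Theorem~\ref{thm:model}, $\Theta$ also commutes with all $\edual_p$ and $\Tdual_p$, and hence with all $\Tdual_N$. The subgroup $\prod\Gm$ preserves the grading of $\fn$. The subgroup $\prod\Ga$ preserves the associated filtration and acts trivially on its graded quotients. This proves the assertions about weights. Since $\Theta$ is trivial on $\fn$ modulo the elements of degree $\le-2$, it acts trivially on $W_1\Cl(\cG)$.

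\subsection{The horocycle}

The action of $\cB$ is distinguished from that of the Mumford--Tate group by its effect on the one parameter subgroup generated by $\xi$.

\begin{lemma}
\label{lem:horocycle}
If $g\in\MT_{\Cl(\cG)}(\C)$ acts trivially on $\Gr_1^W\Cl(\cG)$, then $(gF)(e^{x\xi})=F(e^{x\xi})$ for all $F\in\Cl(\cG)$ and $x\in\C$.
\end{lemma}

\begin{proof}
Since $\xi$ spans $\Q(1)$, the restriction $F\mapsto F(e^{x\xi})$ is a morphism of MHS from $\Cl(\cG)$ to $\Q[x]=\bigoplus_{j\ge0}\Q(-j)$. The Hodge structure $\Gr^W_1\Cl(\cG)$ is polarizable, and it is non-zero because of the function $F_\Delta$. So $\Q(-1)$ is a summand of its tensor square. It follows that $g$ acts trivially on $\Q(-1)$, and hence on the image of the restriction map.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:MT}. Together with Lemma~\ref{lem:horocycle}, it shows both that $\cB$ acts faithfully and that it meets the Mumford--Tate group trivially.

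\begin{proposition}
If $\Theta\in\cB(\C)$ satisfies $F(e^{x\Theta\xi})=F(e^{x\xi})$ for all $F\in\Cl(\cG)$ and $x\in\C$, then $\Theta=1$.
\end{proposition}

\begin{proof}
Fix an even $k\ge6$ and put $j=k/2-1$. Let $A=\C[\hbar]/(\hbar^{k+7})$, and let $V_0=S^rH_\C$ with $r\ge\max(5,j+1)$. Let $e_{12}$ and $e_{21}$ be the off-diagonal matrix units in $\End A^2$, and put $J=[e_{12},e_{21}]=\diag(1,-1)$. We construct an $A$-linear representation $\rho$ of $\cG_\C$ on $V_0\otimes A^2$, in which $\SL_2$ acts on $V_0$ and $K$ acts trivially.

The $\SL_2$-module $\End V_0$ is multiplicity free and contains a copy $V$ of $S^{10}H_\C$. So the trace form is non-degenerate on $V$. Let $a,b$ be a basis of the two dimensional space $H^1_\cusp(\G,V)$. For $x\in C$, set
$$
\rho(x)=\hbar\big(\phi_a(x)\otimes e_{12}+\phi_b(x)\otimes e_{21}\big).
$$
Multiplication in $\End V_0$ takes $(\phi_a\otimes\phi_b)(\vartheta)$ to an invariant endomorphism, that is, to a scalar. By (\ref{eqn:theta}) and Poincar\'e duality, its trace is non-zero. Rescale $a$ so that the scalar is 1. The antisymmetry of $\vartheta$ then gives $\rho(\vartheta)=\hbar^2\,1\otimes J$.

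Using Lemma~\ref{lem:induced}, define $\rho$ on $E$ by
$$
\rho(\epsilon_2)=\hbar^2\,1\otimes J,\qquad
\rho(\epsilon_4)=\hbar^4L^\vee\otimes e_{12},\qquad
\rho(\epsilon_k)=\hbar^k(L^\vee)^j\otimes e_{21},
$$
and $\rho(\epsilon_l)=0$ for all other $l$. Then $\rho(\nu)=\rho(\vartheta)$, and the images of all generators are divisible by $\hbar$. So $\rho$ defines a rational representation of $\cG_\C$.

The coefficients of the $A$-valued trace of $\rho$ are class functions. The hypothesis therefore implies that
\begin{equation}
\label{eqn:traces}
\tr\rho(\Theta\xi)^{j+3}=\tr\rho(\xi)^{j+3}.
\end{equation}
Put $\lambda=t_k\exp(-2s_k\hbar^2)\in A$. Since $[J,e_{21}]=-2e_{21}$,
$$
\rho(\Theta\xi)=L\otimes1+\hbar^2\,1\otimes J+\hbar^4L^\vee\otimes e_{12}+\lambda\hbar^k(L^\vee)^j\otimes e_{21},
$$
and $\rho(\xi)$ is given by the same formula with $\lambda=1$. Expand the $(j+3)$rd power into words in these four terms. A word has trace zero unless the last two terms occur in it equally often. If each occurs at least twice, the word vanishes in $A$. So (\ref{eqn:traces}) reads
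$$
(\lambda-1)\,\hbar^{k+4}\big(c+O(\hbar)\big)=0,
$$
where $c$ is the sum of the traces on $V_0$ of all words made of $j+1$ letters $L$, one letter $L^\vee$ and one letter $(L^\vee)^j$.

The matrices of $L$ and $L^\vee$ in the monomial basis of $V_0$ have non-negative entries, and $\tr L^{j+1}(L^\vee)^{j+1}>0$ because $r\ge j+1$. So $c>0$, and hence $\lambda\equiv1\bmod\hbar^3$. This means that $t_k=1$ and $s_k=0$.
\end{proof}

\end{document}
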